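\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Compressible flows where inflow meets outflow]{Geometric effects on strong solutions of the compressible Navier--Stokes equations with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in a bounded domain of $\R^3$. The velocity is prescribed on the boundary and the density on the inflow part. The existing theory of time-dependent strong solutions requires the inflow part to be a closed surface, which excludes a wind blowing through a ball. We let inflow and outflow meet. If the flow has convex contact of finite order with the boundary at the edge of the inflow part, we prove local existence and uniqueness for large data. For contact of order two, the density lies in $C^{1/2}$ and in $W^{1,p}$ for $p<3$. In a positively curved convex domain, small perturbations of a uniform flow exist globally and converge exponentially to a steady state, for every viscosity and Mach number. Counterexamples show that both exponents are optimal and that the finite order condition cannot be dropped.
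\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The regularity of a solution to a transport equation in a bounded domain is decided by the characteristics that graze the boundary. For the Boltzmann equation this effect has been studied in detail \cite{Guo,GKTT,CHKS}. The continuity equation of a compressible fluid meets it as soon as the fluid enters and leaves through one component of the boundary. There the density acts back on its own characteristics through the pressure, so the geometry bears on existence and uniqueness as well as on regularity.

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary and outward unit normal $n$. We consider
\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho u)=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)-\cL u+\nabla P(\rho)=0
\end{equation}
in $(0,T)\times\Om$, with
\begin{equation}\label{BC}
u=u_B\ \text{ on }\partial\Om,\qquad \rho=\rho_B\ \text{ on }\Gin,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
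\end{equation}
Here $\cL=\mu\Delta+(\mu+\lambda)\nabla\dv$ with $\mu>0$ and $2\mu+3\lambda\ge0$, and $P\in C^2(0,\infty)$. The boundary data $u_B\in C^2(\overline\Om)$ and $0<\rho_B\in C^1(\overline\Om)$ do not depend on time. On $\partial\Om$ we write
\[
g:=u_B\cdot n,\qquad U:=u_B-gn,\qquad \Gin:=\{g<0\}.
\]

Weak solutions exist for general inflow and outflow data \cite{Novo,CJN}, and they coincide with a sufficiently smooth solution whenever there is one \cite{KNS}. Time-dependent strong solutions were constructed by Valli and Zaj\k{a}czkowski \cite{VZ}, and in an $L^p$--$L^q$ setting by Meliani \cite{Mel}. Blow-up criteria are given in \cite{AM,CKS}. In these existence results $\Gin$ is a closed surface, so that $g$ stays away from zero on it, and the density belongs to $W^{1,p}$ for some $p>3$. To our knowledge, well-posedness has remained open when $g$ changes sign on a boundary component. This is always the situation when fluid passes through a domain with connected boundary.

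More is known for steady flows. Kweon and Kellogg \cite{KK} studied perturbations of a constant flow in a plane domain. They found the singularity at the junction of inflow and outflow and obtained densities in $W^{1,p}$ for $2<p<3$; see also \cite{MP}. In three dimensions this range does not give a bounded density. Plotnikov, Ruban and Soko\l owski \cite{PRS} treated the steady three-dimensional problem in fractional Sobolev spaces, for small Reynolds and Mach numbers.

Our starting point is the work of Chen, Hsia, Kawagoe and Su \cite{CHKS} on the stationary linearized Boltzmann equation. The derivative of the backward exit time is as large as the inverse of the normal velocity at the entry point. They observed that one power of this singularity is cancelled by the Jacobian of the boundary coordinates. On a positively curved boundary a second power is cancelled by the shortness of grazing chords. This gives $W^{1,p}$ regularity exactly for $p<3$. We carry this mechanism over to the unknown, curved trajectories of \eqref{NS}, and use it to solve the problem \eqref{NS}--\eqref{BC}.

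Let $\phi_s$ be the flow of the tangent field $U$ on $\partial\Om$. We use two geometric conditions, both of which involve only the boundary data.

\begin{assumptionA}
There are $m\ge2$ and $c_0,C_0>0$ such that
\begin{align}
&U\cdot\nabla g\ge-C_0|g|\quad\text{on }\Gin,\label{A1}\\
&\int_0^s|g(\phi_{-r}z)|\,dr\ge c_0s^m\quad\text{for }z\in\overline{\Gin},\ 0\le s\le1.\label{A2}
\end{align}
\end{assumptionA}

\begin{assumptionB}
$U\cdot\nabla g>0$ at every point of $\partial\Om$ where $g=0$.
\end{assumptionB}

\begin{remark}
Condition \eqref{A1} says that the contact is convex, and \eqref{A2} says that its order is at most $m$. Nothing is required of the rest of the boundary, which may contain walls and arbitrary outflow. Assumption A holds when $\Gin$ is closed. Assumption B is the emergent field condition of \cite{PRS}, imposed at all zeros of $g$. It implies Assumption A with $m=2$, because $-g(\phi_{-r}z)$ increases at a definite rate while it is small.
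\end{remark}

\begin{remark}\label{rem:wind}
Let $\Om$ be convex and let $u_B=\bar u\neq0$ be constant. Then $U\cdot\nabla g=U\cdot\nabla_Un\ge0$, so \eqref{A1} holds. If the Gaussian curvature is positive, Assumption B holds, and it persists under small $C^1$ perturbations of $u_B$. If $\partial\Om$ is real analytic, \eqref{A2} holds for some $m$. Indeed, $g$ cannot vanish along a whole orbit, since that orbit would be a straight line. By compactness its order of vanishing along orbits is bounded, and Taylor's formula gives \eqref{A2}.
\end{remark}

We call $(\rho,u)$ a \emph{strong solution} on $[0,T]$ if
\[
0<\rho\in C([0,T]\times\overline\Om),\qquad u\in L^2(0,T;W^{1,\infty}(\Om)),\qquad\partial_tu\in L^2((0,T)\times\Om),
\]
\eqref{NS} holds in distributions, and \eqref{BC} holds. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$. The initial data are assumed to satisfy
\begin{equation}\label{data}
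0<\rho_0\in C^1(\overline\Om),\quad u_0\in W^{2,10}(\Om),\quad\rho_0=\rho_B\text{ on }\Gin,\quad u_0=u_B\text{ on }\partial\Om .
\end{equation}

\begin{theorem}\label{main}
Let the data satisfy \eqref{data}.
\begin{enumerate}
\item[(i)] Under Assumption A, there are $T>0$ and a strong solution of \eqref{NS}--\eqref{BC} with
\[
\rho\in C^{1/m}([0,T]\times\overline\Om),\quad u\in L^\infty(0,T;C^{1,1/m}(\overline\Om)),\quad\partial_tu\in L^{10}((0,T)\times\Om).
\]
It is the only strong solution on $[0,T]$.

\item[(ii)] Under Assumption B, this holds with $m=2$. Moreover, $\rho\in L^\infty(0,T;W^{1,p})$ and $u\in L^{10}(0,T;W^{2,p})$ for $1\le p<3$.

\item[(iii)] Let $\Om$ be convex with positive Gaussian curvature. Let $\bar\rho>0$, $P'(\bar\rho)>0$ and $\bar u\in\R^3\setminus\{0\}$. There are $\eps_0,\gamma,C>0$ such that, if
\[
\eps:=\|\rho_B-\bar\rho\|_{C^1}+\|u_B-\bar u\|_{C^2}+\|\rho_0-\bar\rho\|_{C^1}+\|u_0-\bar u\|_{W^{2,10}}\le\eps_0,
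\]
then the solution is global and, for all $t\ge0$,
\begin{align*}
\|\rho(t)-\bar\rho\|_{C^{1/2}}+\|u(t)-\bar u\|_{C^{1,1/2}}&\le C\eps,\\
\|\rho(t)-\rho_\infty\|_\infty+\|u(t)-u_\infty\|_{C^1}&\le C\eps e^{-\gamma t}.
\end{align*}
Here $(\rho_\infty,u_\infty)$ is a steady solution, which lies in $W^{1,p}\times W^{2,p}$ for $p<3$. It is the only steady strong solution with these boundary data in a fixed neighborhood of $(\bar\rho,\bar u)$ in $C(\overline\Om)\times W^{1,\infty}(\Om)$.

\item[(iv)] The exponents $3$ and $1/2$ cannot be improved, and \eqref{A2} cannot be dropped from {\rm(i)}. The precise statements are Lemmas \ref{lem:opt3} and \ref{lem:optflat}.
\end{enumerate}
\end{theorem}

Statement (iii) puts no restriction on the size of the domain, the viscosities or the speed $|\bar u|$. By (iv), the solution spaces of \cite{VZ,Mel} cannot be kept when inflow meets outflow. We do not treat concave contact, where \eqref{A1} fails and the density is expected to be discontinuous.

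We now outline the proof. Call $u$ \emph{admissible} if $u\in C([0,T];C^1(\overline\Om))$ and $u=u_B$ on $\partial\Om$. For $x\in\Om$, let $X(s)=X(s;t,x)$ be the trajectory of $u$ with $X(t)=x$. Its age and its starting point are
\[
\tau=\tau(t,x):=\sup\{r\in[0,t]: X(s)\in\Om\text{ for }t-r\le s\le t\},\qquad x_b:=X(t-\tau).
\]
Primes denote the same objects for a second point $x'$ at the same time $t$. Put $d(x)=\operatorname{dist}(x,\partial\Om)$, $\sigma=\log\rho$, $\sigma_0=\log\rho_0$ and $\sigma_B=\log\rho_B$. We shall see that $x_b\in\Om\cup\Gin$. Since $\rho_0=\rho_B$ on $\Gin$, the continuity equation takes the integral form
\begin{equation}\label{int}
\sigma(t,x)=\sigma_0(x_b)-\int_{t-\tau}^t\dv u(s,X(s))\,ds .
\end{equation}
Constants denoted by $C$ or hidden in $\lesssim$ may depend on $\Om,\mu,\lambda,P$, on $\|u_B\|_{C^2}$ and on the constants in the assumptions. They may also depend on upper bounds for $\|u(t)\|_{C^1}$, $|\sigma|$ and $\tau$. They have no other dependence on $T$.

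The range $p<3$ falls just short of what the nonlinear problem needs, both for a Lipschitz velocity and for uniqueness. We therefore use the exit time estimate in a two-point form.

\begin{lemma}\label{lem:age}
Let Assumption A hold and let $u$ be admissible. If $\tau<t$, then $x_b\in\Gin$ and $d(x)\lesssim|g(x_b)|$. If in addition $\tau'\ge\tau$, then
\[
\tau'-\tau\lesssim\min\Big\{|x-x'|^{1/m},\ \frac{|x-x'|}{|g(x_b)|}\Big\}.
\]
\end{lemma}

The first bound in the minimum makes the density H\"older continuous. To exploit this, we split the velocity as in Sun, Wang and Zhang \cite{SWZ}:
\[
u=v+w,\qquad w:=\cR P(\rho),\qquad\cR:=\cL^{-1}\nabla,
\]
where $\cL$ is inverted with zero boundary values. Put $\alpha=1/m$ and $\cV=W^{9/5,10}(\Om)$, which embeds in $C^{1,1/2}(\overline\Om)$. For a time interval $I$, put
\[
\cW(I):=W^{1,10}(I;L^{10})\cap L^{10}(I;W^{2,10})\cap C(\overline I;\cV),
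\]
with the sum of the three norms. A strong solution is called \emph{regular} if $\rho\in C^\alpha([0,T]\times\overline\Om)$ and $v\in\cW(0,T)$.

\begin{lemma}\label{lem:exist}
Let Assumption A hold. Let $\rho_0=\rho_B$ on $\Gin$ and $u_0=u_B$ on $\partial\Om$, and suppose that
\[
\|\sigma_0\|_{C^\alpha}+\|u_0-\cR P(\rho_0)\|_{\cV}\le M.
\]
Then a regular solution exists on $[0,T]$, where $T>0$ depends on the initial data only through $M$.
\end{lemma}

The second bound in the minimum controls the gradient of the density. In the next lemma, $\bar P\in\R$ and $\bar u\in\R^3$ are arbitrary constants, and
\[
K:=\|\nabla\sigma_0\|_\infty+\|\nabla\sigma_B\|_\infty+\sup_t\|P(\rho)-\bar P\|_{C^\alpha}+\sup_{|I|\le1}\|v-\bar u\|_{\cW(I)} .
\]

\begin{lemma}\label{lem:grad}
Let Assumption A and \eqref{data} hold, and let $(\rho,u)$ be a regular solution. Then $\sigma(t)\in W^{1,10}_{\rm loc}(\Om)$ for every $t$, and
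\begin{equation}\label{grad}
|\nabla\sigma(t,x)|\lesssim K\Big(1+\frac{\mathbf 1_{\{\tau<t\}}}{|g(x_b)|}+\int_{t-\tau}^td(X(s))^{\alpha-1}ds\Big)+G(t,x),
\end{equation}
where $\|G(t)\|_{10}\lesssim K$. In particular,
\begin{equation}\label{hardy}
\|\zeta\cdot\nabla\sigma(t)\|_2\lesssim K\|\nabla\zeta\|_2\qquad\text{for all }\zeta\in H^1_0(\Om;\R^3).
\end{equation}
\end{lemma}

The difference of two velocities vanishes on the boundary. Hence \eqref{hardy} can replace the usual hypothesis $\nabla\rho\in L^3$ in the uniqueness proof, and (i) follows. Statement (ii) comes from \eqref{grad} and the following analogue of the chord estimate used in \cite{CHKS}.

\begin{lemma}\label{lem:chord}
Let Assumption B hold and let $u$ be admissible. If $\tau<t$, then $\tau\lesssim|g(x_b)|$. Consequently, for $1\le p<3$,
\[
\int_{\{x:\,\tau(t,x)<t\}}\frac{dx}{|g(x_b)|^p}\lesssim\int_{\Gin}|g|^{2-p}\,dS<\infty .
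\]
\end{lemma}

For (iii) we must close the estimates without the smallness of the domain assumed in \cite{CHKS}. The nonlocal part of $\dv w$ is harmonic, and trajectories spend little time near the boundary. Integration along trajectories therefore gains half a derivative, and the problem reduces to an $L^2$ estimate.

The two parts of (iv) read as follows.

\begin{lemma}\label{lem:opt3}
In the setting of Theorem \ref{main}(iii), there are real analytic boundary data, arbitrarily close to $(\bar\rho,\bar u)$, for which $\rho_\infty$ belongs neither to $W^{1,3}(\Om)$ nor to $C^\beta(\overline\Om)$ for any $\beta>1/2$. For these boundary data, the density $\rho(t)$ of every solution in {\rm(iii)} has the same property for all large $t$.
\end{lemma}

\begin{lemma}\label{lem:optflat}
On the unit ball there are smooth data satisfying \eqref{A1} and \eqref{data} such that, for every $T>0$, there is no strong solution with $u\in C([0,T];C^1(\overline\Om))$.
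\end{lemma}

Section \ref{sec:pre} collects linear estimates and proves Lemma \ref{lem:age}. Section \ref{sec:local} proves Lemmas \ref{lem:exist} and \ref{lem:grad} and statement (i). Section \ref{sec:curved} proves Lemma \ref{lem:chord} and statements (ii) and (iii). The counterexamples are in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}

We first recall the classical estimates for the Lam\'e operator. For (a), see \cite{ADN} and \cite[Chapter 5]{GM}. For (b), see \cite{Sol,DHP}.

\begin{proposition}\label{prop:lame}
{\rm(a)} For $1<p<\infty$ and $0<\alpha<1$,
\[
\|\cL^{-1}f\|_{W^{2,p}}\le C_p\|f\|_p,\qquad\|\cR f\|_{C^{1,\alpha}}\le C_\alpha\|f\|_{C^\alpha}.
\]
{\rm(b)} Let $0<a\in C^\alpha(\overline\Om)$ and $I=(0,T)$ with $T\le2$. Let $f\in L^{10}(I\times\Om)$, and let $\zeta_0\in\cV$ vanish on $\partial\Om$. Then the problem
\[
a\,\partial_t\zeta-\cL\zeta=f,\qquad\zeta|_{\partial\Om}=0,\qquad\zeta(0)=\zeta_0
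\]
has a unique solution in $\cW(I)$, and
\[
\|\zeta\|_{\cW(I)}\le C_1\big(\|f\|_{L^{10}(I\times\Om)}+\|\zeta_0\|_\cV\big).
\]
The constant $C_1$ is independent of $T$ and depends on $a$ only through a bound for $\|\log a\|_{C^\alpha}$.
\end{proposition}

By a Neumann series, (b) remains true with constant $2C_1$ when $a$ is replaced by a function $\rho(t,x)$ with $|\rho-a|\le1/(2C_1)$.

We also need Green's formula. Let $u\in L^1(0,T;W^{1,\infty})$ equal $u_B$ on $\partial\Om$. Let $f\in C([0,T]\times\overline\Om)$ satisfy $\partial_tf+u\cdot\nabla f=k\in L^1$ in distributions. For $\beta\in C^1$ and $\chi\in C^1(\overline\Om)$,
\begin{equation}\label{green}
\frac d{dt}\int_\Om\beta(f)\chi=\int_\Om\big(\beta(f)\dv(\chi u)+\beta'(f)k\chi\big)-\int_{\partial\Om}g\,\beta(f)\chi\,dS .
\end{equation}
For compactly supported $\chi$ this is the renormalization property of \cite{DL}. In general, replace $\chi$ by $\chi\min\{d/\delta,1\}$ and let $\delta\to0$, using the continuity of $f$.

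\begin{lemma}\label{lem:w}
Let $u$ be admissible, and let $\rho$ be a positive continuous solution of the continuity equation on $[0,T]\times\overline\Om$. Then $w=\cR P(\rho)$ satisfies
\[
\|w\|_{10}+\|\partial_tw\|_{10}\lesssim\|P(\rho)-\bar P\|_\infty+\|\dv u\|_\infty
\]
for any constant $\bar P$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\Om;\R^3)$ and $\chi=\dv\cL^{-1}\psi$. Then
\[
\int_\Om w\cdot\psi=-\int_\Om(P(\rho)-\bar P)\chi .
\]
Proposition \ref{prop:lame}(a) and the trace inequality give
\[
\|\chi\|_{W^{1,1}(\Om)}+\|\chi\|_{L^1(\partial\Om)}\lesssim\|\psi\|_{10/9}.
\]
This bounds $w$ by duality. The bound for $\partial_tw$ follows in the same way from \eqref{green}, with $f=\rho$, $k=-\rho\dv u$ and $\beta=P-\bar P$.
\end{proof}

We turn to the trajectories. In the rest of this section, Assumption A holds and $u$ is admissible. Fix $d_0>0$ such that the nearest point projection $\pi$ onto $\partial\Om$ is smooth in the collar $\{d\le d_0\}$. There $u=u_B\circ\pi+O(d)$. Hence, along a trajectory in the collar,
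\begin{equation}\label{collar}
\frac d{ds}\,d(X)=-g(\pi X)+O(d(X)),\qquad\frac d{ds}\,\pi X=U(\pi X)+O(d(X)).
\end{equation}
The next lemma is a one-sided form of Guo's velocity lemma \cite{Guo}.

\begin{lemma}\label{lem:velocity}
Let $x\in\Om$ and $t-\tau\le s\le t$. Then
\begin{equation}\label{lower}
d(X(s))\gtrsim(s-t+\tau)\,d(x).
\end{equation}
If $x_b\in\partial\Om$, then $x_b\in\Gin$ and
\begin{equation}\label{upper}
d(X(s))\lesssim\tau\,|g(x_b)| .
\end{equation}
\end{lemma}

\begin{proof}
Write $g^-=\max\{-g,0\}$. Along the trajectory, abbreviate $d=d(X(s))$ and $g^-=g^-(\pi X(s))$, and use a dot for $d/ds$. By \eqref{collar} and \eqref{A1},
\[
\dot d\le g^-+Cd,\qquad(g^-)^{\textstyle\cdot}\le C(g^-+d)
\]
almost everywhere in the collar. Define $\kappa=\min\{d+g^-,d_0\}$ in the collar and $\kappa=d_0$ outside it. Then $\dot\kappa\le C\kappa$ and $\dot d\le C\kappa$. If $x_b\in\partial\Om$, it follows that $\kappa(s)\lesssim g^-(x_b)$, and so $d(X(s))\lesssim\tau g^-(x_b)$. Since $d(x)>0$, we get $x_b\in\Gin$ and \eqref{upper}.

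For \eqref{lower}, put $y=g^-/d$ in the collar. Where $y>0$, we have $\dot d\ge g^--Cd$, and hence
\[
\dot y\le C(y+1)-y(y-C).
\]
Choose $\Lambda>\|g\|_{L^\infty}/d_0$ so large that $\dot y\le-y^2/2$ when $y\ge\Lambda$. Suppose that $y(s)>\Lambda$. Then $y>\Lambda$ at all earlier times after $t-\tau$, and the trajectory lies in the collar at those times. Integration gives $y(s)\le2/(s-t+\tau)$. In all cases, therefore,
\[
(s-t+\tau)\,\kappa(s)\lesssim d(X(s)).
\]
Finally, $d(x)\lesssim\kappa(t)\lesssim\kappa(s)$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $z\in\overline{\Gin}$ and $x\in\Om$, with $|x-z|\le\delta$. Then $\phi_{-\tau}z\in\overline{\Gin}$, and
\[
\tau\lesssim\delta^{1/m},\qquad\tau|g(z)|\lesssim\delta,\qquad|x_b-\phi_{-\tau}z|\lesssim\delta .
\]
\end{lemma}

\begin{proof}
For $z\in\Gin$, condition \eqref{A1} gives
\begin{equation}\label{back}
-g(\phi_{-r}z)\ge e^{-C_0r}|g(z)|\qquad(r\ge0).
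\end{equation}
Thus $\Gin$ is invariant under the backward flow. By continuity, the invariance and \eqref{back} extend to $\overline{\Gin}$.

Since $\tau$ is bounded, we may assume that $\delta$ is small. Put
\[
f(r)=d(X(t-r))+|\pi X(t-r)-\phi_{-r}z| .
\]
Then $f(0)\le3\delta$. While the trajectory is in the collar, \eqref{collar} and \eqref{back} give $f'\le Cf-|g(\phi_{-r}z)|$. Hence, for $r\le\min\{\tau,1\}$,
\[
f(r)+\int_0^r|g(\phi_{-r'}z)|\,dr'\lesssim\delta .
\]
In particular, the trajectory does stay in the collar, and \eqref{A2} forces $\tau<1$. Take $r=\tau$. The three estimates follow from \eqref{A2}, from \eqref{back}, and from the bound on $f(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:age}]
The first assertions are contained in Lemma \ref{lem:velocity}. Let $\delta=|x-x'|$. By Gronwall's inequality,
\begin{equation}\label{close}
|X(s)-X'(s)|\lesssim\delta\qquad\text{for }t-\tau\le s\le t .
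\end{equation}
If $\tau'>\tau$, apply Lemma \ref{lem:exit} at time $t-\tau$ to the point $X'(t-\tau)$, with $z=x_b$. The age of this point is $\tau'-\tau$, so we obtain the stated bound. We also obtain
\begin{equation}\label{feet}
|x_b'-\phi_{-(\tau'-\tau)}x_b|\lesssim\delta .
\end{equation}
When $\tau'=\tau$, \eqref{feet} follows from \eqref{close}.
\end{proof}

Now let $\sigma_0\in C^\beta(\overline\Om)$ for some $0<\beta\le1$, with $\sigma_0=\sigma_B$ on $\Gin$. Define $\sigma$ by \eqref{int}. Take $x,x'\in\Om$, labeled so that $\tau\le\tau'$, and put $\delta=|x-x'|$. We claim that, for $t-\tau\le s\le t$,
\begin{equation}\label{two}
|\sigma(s,X(s))-\sigma(s,X'(s))|\le D+\int_{t-\tau}^s|\dv u(r,X(r))-\dv u(r,X'(r))|\,dr,
\end{equation}
where
\begin{equation}\label{D}
D\lesssim[\sigma_0]_{C^\beta}\,\delta^\beta+\big(\|\nabla\sigma_B\|_\infty+\|\dv u\|_{L^\infty}\big)(\tau'-\tau).
\end{equation}
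If $\tau=t$, this follows from \eqref{close}. If $\tau<t$, compare $\sigma_0(x_b)$ and $\sigma_0(x_b')$ through the point $\phi_{-(\tau'-\tau)}x_b\in\Gin$, using \eqref{feet}. The part of $X'$ before time $t-\tau$ contributes at most $\|\dv u\|_{L^\infty}(\tau'-\tau)$. This proves the claim.

\begin{lemma}\label{lem:holder}
Let $T\le1$, $\sigma_0\in C^\alpha(\overline\Om)$ and $u\in L^\infty(0,T;C^{1,\alpha})$. Then $\rho=e^\sigma$ is the only continuous solution of the continuity equation with data $\rho_0$ and $\rho_B$. It satisfies
\[
\|\sigma\|_{C^\alpha([0,T]\times\overline\Om)}\lesssim\|\sigma_0\|_{C^\alpha}+\|\nabla\sigma_B\|_\infty+\|\dv u\|_{L^\infty}+\int_0^T\|\dv u\|_{C^\alpha}\,dt,
\]
with a constant that does not depend on $\sup|\sigma|$.
\end{lemma}

\begin{proof}
The bound in $x$ follows from \eqref{two}, \eqref{D}, \eqref{close} and Lemma \ref{lem:age}. So $\sigma(t)$ extends continuously to $\overline\Om$, and Lemma \ref{lem:exit} shows that $\sigma(t)=\sigma_B$ on $\Gin$.

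Let $t_1<t$. Follow the trajectory through $(t,x)$ back to time $t_1$ or to $\Gin$, whichever it meets first. This gives a point $y$ with
\[
|y-x|\lesssim t-t_1,\qquad|\sigma(t,x)-\sigma(t_1,y)|\le\|\dv u\|_{L^\infty}(t-t_1).
\]
The bound in $t$ follows. Finally, a continuous function solves the continuity equation in distributions if and only if it solves $\dot\rho=-\rho\dv u$ along the trajectories in $\Om$. This gives both existence and uniqueness.
\end{proof}

\section{Well-posedness for convex contact of finite order}\label{sec:local}

Assumption A holds throughout this section.

\begin{proof}[Proof of Lemma \ref{lem:exist}]
We write $C_M$ for constants that depend on $M$ but not on the number $R$ below. By Proposition \ref{prop:lame}(a), $\|u_0\|_{C^{1,\alpha}}\le C_M$. For $R\ge\|u_0\|_{C^{1,\alpha}}$ and $T\le1$, let $\mathcal K$ be the set of admissible fields $\hat u$ with $\hat u(0)=u_0$ and
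\[
\sup_t\|\hat u(t)\|_{C^{1,\alpha}}+\|\partial_t\hat u\|_{L^{10}((0,T)\times\Om)}\le R .
\]
Interpolation between $L^{10}$ and $C^{1,\alpha}$ gives
\[
\|\hat u(t)-\hat u(s)\|_{C^1}\le CR|t-s|^\theta
\]
for some $\theta>0$. Thus $\mathcal K$ is a nonempty, convex, compact subset of $C([0,T];C^1(\overline\Om))$. If $T$ is small in terms of $R$, then $TR\le1$, and $\|\hat u(t)\|_{C^1}\le\|u_0\|_{C^1}+1$ for all $\hat u\in\mathcal K$.

Given $\hat u\in\mathcal K$, let $\rho$ be the density transported by $\hat u$, and let $w=\cR P(\rho)$. Lemma \ref{lem:holder}, Proposition \ref{prop:lame}(a) and Lemma \ref{lem:w} give
\[
\|\log\rho\|_{C^\alpha([0,T]\times\overline\Om)}+\sup_t\big(\|w\|_{C^{1,\alpha}}+\|\partial_tw\|_{10}\big)\le C_M .
\]
In particular, $|\rho-\rho_0|\le C_MT^\alpha$. So for small $T$ we can apply Proposition \ref{prop:lame}(b), with $a=\rho_0$, to $v-u_B$. It gives a unique solution of
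\begin{equation}\label{veq}
\rho\,\partial_tv-\cL v=-\rho(\partial_tw+\hat u\cdot\nabla\hat u),\qquad v|_{\partial\Om}=u_B,\qquad v(0)=u_0-w(0),
\end{equation}
and $\|v\|_{\cW(0,T)}\le C_M$. Put $\Phi(\hat u)=v+w$. If we choose first $R$ large in terms of $M$, and then $T$ small, $\Phi$ maps $\mathcal K$ into itself.

The map $\Phi$ is continuous. Indeed, let $\hat u_k\to\hat u$ in $\mathcal K$. The densities $\rho_k$ are precompact in $C([0,T]\times\overline\Om)$, and by Lemma \ref{lem:holder} their only possible limit is $\rho$. Then $w_k\to w$ uniformly and $\partial_tw_k\rightharpoonup\partial_tw$. Every weak limit of $v_k$ solves \eqref{veq}, so it equals $v$. Since $\mathcal K$ is compact, $\Phi(\hat u_k)\to\Phi(\hat u)$.

Schauder's theorem gives a fixed point $u$. Since $\cL w=\nabla P(\rho)$, the pair $(\rho,u)$ is a regular solution.
\end{proof}

Every regular solution has the regularity stated in Theorem \ref{main}(i), and its velocity is admissible. This follows from Proposition \ref{prop:lame}(a) and Lemma \ref{lem:w}.

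Put $\nu=2\mu+\lambda$. Taking the divergence of $\cL w=\nabla P(\rho)$, we see that
\[
h:=\nu\dv w-(P(\rho)-\bar P)
\]
is harmonic in $\Om$. Thus
\begin{equation}\label{flux}
\nu\dv u=(P(\rho)-\bar P)+h+\nu\dv v .
\end{equation}
The sum $h+\nu\dv v$ is the effective viscous flux; see \cite{Hoff}. Insert \eqref{flux} into \eqref{two} and absorb the pressure term by Gronwall's inequality. For $\tau\le\tau'$ we obtain
\begin{equation}\label{two2}
\begin{split}
|\sigma(t,x)-\sigma(t,x')|\lesssim D&+\int_{t-\tau}^t|h(s,X(s))-h(s,X'(s))|\,ds\\
&+\int_{t-\tau}^t|\nabla v(s,X(s))-\nabla v(s,X'(s))|\,ds .
\end{split}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
By Proposition \ref{prop:lame}(a), $\|h\|_{C^\alpha}+\|\dv u\|_\infty\lesssim K$. Hence \eqref{D} with $\beta=1$ and Lemma \ref{lem:age} give
\[
D\lesssim K\delta\Big(1+\frac{\mathbf 1_{\{\tau<t\}}}{|g(x_b)|}\Big).
\]
For all $y,y'\in\Om$ we have
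\[
|h(y)-h(y')|\lesssim K|y-y'|\,d(y)^{\alpha-1}.
\]
If $|y-y'|\le d(y)/2$, this is the interior gradient estimate for harmonic functions. Otherwise it follows from the H\"older bound.

Extend $v(s)-\bar u$ to $V(s)\in W^{2,10}(\R^3)$ by a bounded linear extension operator. Let $H(s)$ be the fourth root of the Hardy--Littlewood maximal function of $|\nabla^2V(s)|^4$. Morrey's inequality and the maximal theorem give
\[
|\nabla v(s,y)-\nabla v(s,y')|\lesssim|y-y'|\,H(s,y),\qquad\|H(s)\|_{10}\lesssim\|v(s)-\bar u\|_{W^{2,10}} .
\]
Define
\[
G(t,x)=\int_{t-\tau}^tH(s,X(s))\,ds.
\]
The ages are bounded, and so are the Jacobians of the flow and their inverses. Minkowski's inequality therefore gives $\|G(t)\|_{10}\lesssim K$.

Let $F(x)$ be the right side of \eqref{grad}. By \eqref{two2} and \eqref{close}, whichever of the two particles is the younger,
\[
|\sigma(t,x)-\sigma(t,x')|\lesssim|x-x'|\,(F(x)+F(x')).
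\]
Lemma \ref{lem:age} and \eqref{lower} show that $F\lesssim K/d+G$. So the difference quotients of $\sigma(t)$ are bounded in $L^{10}_{\rm loc}$, and their weak limits are bounded by $CF$; this is the characterization of Sobolev functions in \cite{Haj}. We have proved \eqref{grad}. Estimate \eqref{hardy} follows from $|\nabla\sigma|\lesssim K/d+G$, Hardy's inequality $\|\zeta/d\|_2\lesssim\|\nabla\zeta\|_2$, and $\|G\zeta\|_2\le\|G\|_3\|\zeta\|_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{data}, $u_0-\cR P(\rho_0)\in W^{2,10}$. So Lemma \ref{lem:exist} gives a regular solution, which we now call $(\tilde\rho,\tilde u)$. Let $(\rho,u)$ be any strong solution with the same boundary data. Put
\[
\xi=\log\rho-\log\tilde\rho,\qquad\zeta=u-\tilde u,\qquad a=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u .
\]
Then $\xi=0$ on $\Gin$, $\zeta=0$ on $\partial\Om$, and
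\begin{align}
&\partial_t\xi+u\cdot\nabla\xi=-\dv\zeta-\zeta\cdot\nabla\log\tilde\rho,\label{xi}\\
&\rho(\partial_t\zeta+u\cdot\nabla\zeta)-\cL\zeta+\nabla(P(\rho)-P(\tilde\rho))=-(\rho-\tilde\rho)a-\rho\,\zeta\cdot\nabla\tilde u .\label{zeta}
\end{align}
By \eqref{hardy}, the right side of \eqref{xi} belongs to $L^2((0,T)\times\Om)$.

For $0<\chi\in C^1(\overline\Om)$, put
\[
\cE=\frac12\int_\Om(\rho|\zeta|^2+\chi\xi^2).
\]
Test \eqref{zeta} with $\zeta$, using the continuity equation for $\rho$. Apply \eqref{green} to \eqref{xi} with $\beta(\xi)=\xi^2/2$; the boundary term is nonpositive. Since $\mu+\lambda\ge0$, we get
\begin{equation}\label{energy}
\begin{split}
\cE'+\mu\|\nabla\zeta\|_2^2\le{}&\frac12\int_\Om\xi^2\dv(\chi u)+\int_\Om\big(P(\rho)-P(\tilde\rho)-\chi\xi\big)\dv\zeta\\
&-\int_\Om\chi\xi\,\zeta\cdot\nabla\log\tilde\rho+C\|a\|_3\|\xi\|_2\|\nabla\zeta\|_2+C\|\nabla\tilde u\|_\infty\|\zeta\|_2^2 .
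\end{split}
\end{equation}
Here $C$ depends on the two solutions only through the upper and lower bounds of their densities. Take $\chi=1$. Estimate \eqref{hardy} and Young's inequality give
\[
\cE'\le C\big(1+\|\nabla u\|_\infty+\|a\|_3^2\big)\cE ,
\]
with a coefficient that is integrable in time. If the initial data coincide, then $\cE\equiv0$.
\end{proof}

\section{Regularity and global solutions for contact of order two}\label{sec:curved}

In this section Assumption B holds, so $m=2$ and $\alpha=1/2$.

\begin{lemma}\label{lem:sub}
Let $u$ be admissible. For all $x\in\Om$ and $r>0$,
\[
\big|\{s\in[t-\tau,t]:d(X(s))\le r\}\big|\lesssim\sqrt r .
\]
\end{lemma}

\begin{proof}
Since $\tau$ is bounded, we may assume that $r$ is small. Put $k(s)=g(\pi X(s))$. By Assumption B and \eqref{collar}, there are $d_1,g_1,c_1>0$ such that $\dot k\ge c_1$ whenever $d\le d_1$ and $|k|\le g_1$.

Split $[t-\tau,t]$ into a bounded number of intervals, on each of which $d(X)$ varies by at most $d_1/2$. Consider one that contains a time with $d\le r$. On it we have $d\le d_1$, so $k$ crosses the levels $\pm\sqrt r$ only upward. The interval thus consists of at most three subintervals, on which $k<-\sqrt r$, $|k|\le\sqrt r$ and $k>\sqrt r$, respectively.

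The second has length at most $2\sqrt r/c_1$. On the first, \eqref{collar} gives $\dot d\ge\sqrt r/2$ whenever $d\le r$. So the time spent there with $d\le r$ is at most $2\sqrt r$. The third is symmetric to the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chord}]
By \eqref{upper}, the whole trajectory lies in $\{d\le C\tau|g(x_b)|\}$. Lemma \ref{lem:sub} gives $\tau\lesssim(\tau|g(x_b)|)^{1/2}$, that is, $\tau\lesssim|g(x_b)|$.

We parametrize $\{x:\tau<t\}$ by the entry time $s=t-\tau$ and the entry point $z=x_b$. By Liouville's formula,
\[
dx=|g(z)|\exp\Big(\int_s^t\dv u(r,X(r))\,dr\Big)\,ds\,dS(z)\lesssim|g(z)|\,ds\,dS(z).
\]
For fixed $z$, only the times with $t-s\lesssim|g(z)|$ occur. This gives the integral estimate. The boundary integral is finite for $p<3$ because $\nabla g\ne0$ on $\{g=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{lem:sub} and \eqref{lower},
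\[
|\{s:d(X(s))\le r\}|\lesssim\min\{\sqrt r,\ r/d(x)\}.
\]
Hence
\[
\int_{t-\tau}^t\frac{ds}{d(X(s))^{1/2}}\lesssim1+\int_0^1r^{-3/2}\min\Big\{\sqrt r,\frac r{d(x)}\Big\}\,dr\lesssim\log\Big(2+\frac1{d(x)}\Big).
\]
The right side belongs to every $L^p(\Om)$ with $p<\infty$. Therefore \eqref{grad} and Lemma \ref{lem:chord} give
\begin{equation}\label{W1p}
\sup_t\|\nabla\sigma(t)\|_p\le C_pK\qquad(1\le p<3).
\end{equation}
The statement about $u$ follows from the momentum equation and Proposition \ref{prop:lame}(a).
\end{proof}

For the rest of this section we work in the setting of (iii), with $\bar P=P(\bar\rho)$. For a solution on $[0,T]$, put
\begin{align*}
A&:=\sup_{t\le T}\big(\|\rho(t)-\bar\rho\|_\infty+\|u(t)-\bar u\|_{W^{1,\infty}}\big),\\
\eps_B&:=\|\rho_B-\bar\rho\|_\infty+\|u_B-\bar u\|_{C^2}.
\end{align*}
Suppose that $A$ and $\eps_B$ are small. By Remark \ref{rem:wind}, Assumption B then holds with uniform constants. Moreover $u\cdot\bar u\ge|\bar u|^2/2$, so
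\[
\tau\le2\operatorname{diam}(\Om)/|\bar u|.
\]
Consequently all the preceding estimates are uniform in $T$.

\begin{lemma}\label{lem:decay}
There are $A_0,\gamma_0>0$ such that the following holds for every strong solution with $A\le A_0$ and $\eps_B\le A_0$.

{\rm(a)} We have
\[
\|(\rho-\bar\rho,u-\bar u)(t)\|_2\lesssim e^{-\gamma_0t}\|(\rho-\bar\rho,u-\bar u)(0)\|_2+\eps_B.
\]

{\rm(b)} Let $(\tilde\rho,\tilde u)$ be a second such solution with the same boundary data. Suppose that $\|\partial_t\tilde u\|_{L^{10}(I\times\Om)}\le A_0$ whenever $|I|\le1$. Suppose also that $\|\zeta\cdot\nabla\log\tilde\rho(t)\|_2\le A_0\|\nabla\zeta\|_2$ for all $t$ and all $\zeta\in H^1_0$. Then
\[
\|(\rho-\tilde\rho,u-\tilde u)(t)\|_2\lesssim e^{-\gamma_0t}\|(\rho-\tilde\rho,u-\tilde u)(0)\|_2 .
\]
\end{lemma}

\begin{proof}
We begin with (b). In \eqref{energy}, take
\[
\chi=\bar\rho P'(\bar\rho)-\eta\,\bar u\cdot x,
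\]
where $\eta>0$ is small. Then $\chi$ is bounded below by a positive constant, and
\[
\dv(\chi u)\le-\tfrac12\eta|\bar u|^2+CA_0,\qquad|P(\rho)-P(\tilde\rho)-\chi\xi|\le C(\eta+A_0)|\xi| .
\]
Using Poincar\'e's inequality, we find that
\begin{align*}
\cE'+\mu\|\nabla\zeta\|_2^2+\tfrac14\eta|\bar u|^2\|\xi\|_2^2\le{}&C(\eta+\|a\|_3)\|\xi\|_2\|\nabla\zeta\|_2\\
&+CA_0\big(\|\xi\|_2^2+\|\nabla\zeta\|_2^2\big),
\end{align*}
with $C$ independent of $\eta$. By Young's inequality, the first term on the right is at most
\[
\tfrac\mu2\|\nabla\zeta\|_2^2+C(\eta^2+\|a\|_3^2)\|\xi\|_2^2.
\]
Choose first $\eta$ and then $A_0$ small. We obtain, for some $\gamma_0>0$,
\[
\cE'+\big(4\gamma_0-C\|a\|_3^2\big)\cE\le0 .
\]
Since $\int_0^t\|a\|_3^2\,ds\lesssim A_0^2(t+1)$, (b) follows after decreasing $A_0$.

For (a), take $(\tilde\rho,\tilde u)=(\bar\rho,u_B)$. Equations \eqref{xi} and \eqref{zeta} hold with $a=0$ and with the additional right sides $-\dv u_B$ and $\cL u_B-\rho\,u_B\cdot\nabla u_B$. Both are $O(\eps_B)$. On $\Gin$ we now have $\xi=O(\eps_B)$. The same computation gives $\cE'+2\gamma_0\cE\lesssim\eps_B^2$, which proves (a).
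\end{proof}

\begin{lemma}\label{lem:apriori}
Let $A_0$ and $\eps_0$ be small enough. Then every regular solution on $[0,T]$ with $A\le A_0$ satisfies
\[
\sup_t\big(\|\rho-\bar\rho\|_{C^{1/2}}+\|u-\bar u\|_{C^{1,1/2}}\big)+\sup_{|I|\le1}\|v-\bar u\|_{\cW(I)}\lesssim\eps ,
\]
with a constant independent of $T$.
\end{lemma}

\begin{proof}
We first estimate $v$. By \eqref{veq},
\[
\rho\,\partial_t(v-u_B)-\cL(v-u_B)=f,\qquad f:=\cL u_B-\rho(\partial_tw+u\cdot\nabla u).
\]
Lemma \ref{lem:w} gives $\|f\|_{10}+\|v-u_B\|_{10}\lesssim A+\eps$ at almost every time. Also $\|v(0)-u_B\|_\cV\lesssim\eps$.

Let $I=[t_1,t_2]$ with $|I|\le1$. We use Proposition \ref{prop:lame}(b), regarding $\rho$ as a perturbation of the constant $\bar\rho$. If $t_1\le1$, apply it on $[0,t_2]$. Otherwise apply it on $[t_1-1,t_2]$ to $\vartheta(t)(v-u_B)$, where $\vartheta$ rises from $0$ to $1$ on $[t_1-1,t_1]$. In both cases,
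\begin{equation}\label{vbound}
\|v-\bar u\|_{\cW(I)}\lesssim A+\eps .
\end{equation}

Next we estimate the density. By \eqref{flux} and \eqref{vbound}, $\|h\|_\infty\lesssim A+\eps$. Since $h$ is harmonic, \eqref{close} and Lemma \ref{lem:sub} give
\begin{align*}
\int_{t-\tau}^t|h(s,X)-h(s,X')|\,ds&\lesssim(A+\eps)\int_{t-\tau}^t\min\Big\{1,\frac\delta{d(X(s))}\Big\}\,ds\\
&\le(A+\eps)\int_0^1\Big|\Big\{s:d(X(s))\le\frac\delta\theta\Big\}\Big|\,d\theta\\
&\lesssim(A+\eps)\sqrt\delta .
\end{align*}
The other two terms in \eqref{two2} are also $\lesssim(A+\eps)\sqrt\delta$. For $D$ this follows from \eqref{D} and Lemma \ref{lem:age}, and for $\nabla v$ from \eqref{vbound}. Hence $\|\rho-\bar\rho\|_{C^{1/2}}\lesssim A+\eps$. By Proposition \ref{prop:lame}(a), $\|w\|_{C^{1,1/2}}\lesssim A+\eps$ as well.

Let $N$ be the left side of the asserted inequality. We have shown that $N\lesssim A+\eps$. Interpolation and Lemma \ref{lem:decay}(a) give, for every $\theta>0$,
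\[
A\le\theta N+C_\theta\sup_t\|(\rho-\bar\rho,u-\bar u)(t)\|_2\le\theta N+C_\theta'\,\eps .
\]
Taking $\theta$ small, we conclude that $N\lesssim\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For a regular solution, $A$ depends continuously on $T$. If $\eps_0$ is small, Lemma \ref{lem:apriori} improves $A\le A_0$ to $A\le A_0/2$. Hence the bound of that lemma holds as long as the regular solution exists. This bound controls $\|\sigma(t)\|_{C^{1/2}}+\|v(t)\|_\cV$. So Lemma \ref{lem:exist} extends the solution in steps of fixed length, and the solution is global. It is unique by the proof of (i).

We now have $K\lesssim\eps$ in Lemma \ref{lem:grad}. By \eqref{hardy} and Lemma \ref{lem:w}, our solution satisfies the hypotheses placed on $(\tilde\rho,\tilde u)$ in Lemma \ref{lem:decay}(b). Comparing it with its time translates, we get
\[
\|(\rho,u)(t+s)-(\rho,u)(t)\|_2\lesssim\eps e^{-\gamma_0t}\qquad(s,t\ge0).
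\]
Thus $(\rho,u)(t)$ converges in $L^2$ to some $(\rho_\infty,u_\infty)\in C^{1/2}\times C^{1,1/2}$. By interpolation, the convergence is exponential in $C(\overline\Om)\times C^1(\overline\Om)$.

Passing to the limit in \eqref{NS} on $[t,t+1]$ shows that $(\rho_\infty,u_\infty)$ is a steady solution with the given boundary data. Its Sobolev regularity follows from \eqref{W1p} and Proposition \ref{prop:lame}(a). Finally, by Lemma \ref{lem:decay}(b), our solution converges to any steady strong solution with $A\le A_0$ and the same boundary data. Every such solution therefore equals $(\rho_\infty,u_\infty)$.
\end{proof}

\section{Construction of counterexamples}\label{sec:counter}

\subsection{A counterexample for $p=3$}

As in \cite{CHKS}, we identify the coefficient of the singular term and then choose data for which it does not vanish.

\begin{lemma}\label{lem:coef}
Let Assumption B hold, and let $(\rho,u)$ be a strong solution with admissible velocity. Let $t>0$ and $g(z_*)=0$, and suppose that
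\[
b_*:=\dv u(t,z_*)+u_B(z_*)\cdot\nabla\sigma_B(z_*)\neq0 .
\]
Then $\rho(t)\notin W^{1,3}(\Om)$, and $\rho(t)\notin C^\beta(\overline\Om)$ for $\beta>1/2$.
\end{lemma}

\begin{proof}
Put $f=\sigma(t)-\sigma_B$, which vanishes on $\overline{\Gin}$. Since $\nabla g(z_*)\ne0$, we have $z_*\in\overline{\Gin}$. By Lemma \ref{lem:exit}, $\tau\to0$ as $x\to z_*$. So for $x$ near $z_*$ we have $\tau<t$ and
\[
f(x)=-\int_{t-\tau}^t(\dv u+u\cdot\nabla\sigma_B)(s,X(s))\,ds .
\]
The integrand is continuous. Hence $|f(x)|\ge|b_*|\tau/2$ for $x$ near $z_*$.

Let $x=z-rn(z)$, where $r$ is small, $z\in\overline{\Gin}$ is near $z_*$, and $|g(z)|\le\sqrt r$. We have $r\le|x-x_b|\lesssim\tau$. Hence $|x_b-z|\lesssim\tau$ and $|g(x_b)|\lesssim\sqrt r+\tau$. Now \eqref{upper} gives $r\lesssim\tau(\sqrt r+\tau)$, so $\tau\gtrsim\sqrt r$. Therefore
\[
|f(z-rn(z))|\gtrsim|b_*|\sqrt r .
\]
Taking $z=z_*$ excludes every H\"older exponent above $1/2$.

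The points $z\in\Gin$ near $z_*$ with $|g(z)|\le\sqrt r$ form a set of area $\gtrsim\sqrt r$. Thus, for a small $r_0>0$,
\[
\int_{\Gin}\int_0^{r_0}\frac{|f(z-rn(z))|^3}{r^3}\,dr\,dS(z)\gtrsim|b_*|^3\int_0^{r_0}\frac{dr}r=\infty .
\]
If $f$ belonged to $W^{1,3}(\Om)$, Hardy's inequality on the normal segments would make the left side finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:opt3}]
Choose $z_*\in\partial\Om$ with $\bar u\cdot n(z_*)=0$. For small $\eta>0$ and $k\ge1$, take
\[
u_B=\bar u,\qquad\rho_B(x)=\bar\rho+\frac\eta k\sin\big(k\,\bar u\cdot(x-z_*)\big).
\]
With the initial data $(\rho_B,\bar u)$, we have $\eps\lesssim\eta$ uniformly in $k$, and $\eps_B\le\eta/k$. Theorem \ref{main}(iii) and Lemma \ref{lem:decay}(a) give
\[
\|u_\infty-\bar u\|_{C^{1,1/2}}\lesssim\eta,\qquad\|u_\infty-\bar u\|_2\lesssim\eta/k .
\]
By interpolation, $\|\dv u_\infty\|_\infty\lesssim\eta k^{-\theta}$ for some $\theta>0$. On the other hand,
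\[
\bar u\cdot\nabla\sigma_B(z_*)=\eta|\bar u|^2/\bar\rho.
\]
So $b_*\ne0$ for the steady solution when $k$ is large, and Lemma \ref{lem:coef} applies to it. Every solution in (iii) with these boundary data satisfies $u(t)\to u_\infty$ in $C^1(\overline\Om)$. The lemma therefore also applies to that solution for all large $t$.
\end{proof}

\subsection{A counterexample for contact of infinite order}

\begin{proof}[Proof of Lemma \ref{lem:optflat}]
Let $\Om$ be the unit ball, and take
\[
\rho_0=\rho_B=1,\qquad u_B=x_1x,\qquad u_0=(x_1+1-|x|^2)\,x .
\]
Then $g=x_1$ and $U=0$, so \eqref{A1} and \eqref{data} hold. The point $z_*=(0,1,0)$ lies in $\overline{\Gin}$ and satisfies $u_B(z_*)=0$ and $\dv u_0(z_*)=-2$.

Suppose that there is a strong solution with $u\in C([0,T];C^1(\overline\Om))$. By continuity, $\rho(t,z_*)=1$ for all $t$. Let $X_\delta$ be the trajectory with $X_\delta(0)=(1-\delta)z_*$. Since $u(t,z_*)=0$ and $u$ is Lipschitz in $x$, we have $|X_\delta(t)-X_\delta(0)|\le C\delta t$. So $X_\delta$ stays in $\Om$ up to a time $t_1>0$ independent of $\delta$, and
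\[
\log\rho(t,X_\delta(t))=-\int_0^t\dv u(s,X_\delta(s))\,ds\qquad(0\le t\le t_1).
\]
Letting $\delta\to0$ gives $\int_0^t\dv u(s,z_*)\,ds=0$ for all $t\le t_1$. This contradicts $\dv u_0(z_*)=-2$.
\end{proof}

\end{document}
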